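\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\numberwithin{equation}{section}

\title{Non-microstates free entropy of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A self-adjoint operator has finite free entropy exactly when its distribution has finite logarithmic energy. Charlesworth and Shlyakhtenko conjectured that this holds for every nonconstant self-adjoint polynomial in a tuple of finite non-microstates free entropy. We prove the conjecture for all quadratic polynomials. In every degree, we prove that the energy is locally finite off a finite set depending only on the polynomial, and we give a sharp bound for the concentration of the distribution on the whole line. In degree three and higher, the energy near the finite exceptional set remains open.
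\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The logarithmic energy of a compactly supported positive measure $\mu$ on $\R$ is
\[ I(\mu)=\iint \log\frac{1}{|s-s'|}\,d\mu(s)\,d\mu(s'). \]
For a single operator, it determines both the microstates free entropy $\chi$ and the non-microstates free entropy $\chi^*$.

\begin{theorem}[Voiculescu \cite{V94,V98}]
If $T$ is a self-adjoint element of a tracial von Neumann algebra with distribution $\mu$, then
$\chi(T)=\chi^*(T)=-I(\mu)+\frac34+\frac12\log 2\pi$.
\end{theorem}

A noncommuting tuple has no joint spectral measure, so its regularity is tested through the distributions of polynomials in the tuple. The expected analogue of finite energy is the following.

\begin{conjecture}[Charlesworth and Shlyakhtenko]\label{conj}
If $\chi^*(X_1,\dots,X_n)>-\infty$ and $p$ is a nonconstant self-adjoint noncommutative polynomial, then $\chi^*(p(X_1,\dots,X_n))>-\infty$.
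\end{conjecture}

This is the one-polynomial case of a conjecture in \cite[Section 2.4]{CS}, and it is stated in this form in \cite{BM}. We approach it through the matrix-valued Herglotz function of a linear pencil that realizes $p$.

\subsection{The setting of several variables}

Let $X=(X_1,\dots,X_n)$ be a self-adjoint tuple in a von Neumann algebra $M$ with a faithful normal tracial state $\tau$. Enlarge $M$ so that it contains a standard free semicircular family $S$ free from $X$, and set $X^t=X+\sqrt t\,S$. For $t>0$, the \textbf{conjugate variables} of $X^t$ are
\[ \xi_j=t^{-1/2}E_{W^*(X^t)}(S_j). \]
By \cite{V98}, they satisfy
\begin{equation}\label{conjugate}
\tau(\xi_j\,q(X^t))=(\tau\otimes\tau)(\partial_jq(X^t))
\end{equation}
for every polynomial $q$, where $\partial_j$ is the free difference quotient. The \textbf{free Fisher information} $\Phi(t)=\sum_j\|\xi_j\|_2^2$ is nonincreasing and at most $n/t$, and
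\[ \chi^*(X)=\frac12\int_0^\infty\Big(\frac n{1+t}-\Phi(t)\Big)dt+\frac n2\log 2\pi e. \]
Thus $\chi^*(X)>-\infty$ if and only if $\int_0^1\Phi(t)\,dt<\infty$.

Throughout, $p$ is a nonconstant self-adjoint polynomial and $\mu$ is the distribution of $p(X)$. Its \textbf{concentration function} is
\[ \mathcal C(r)=\sup_{\lambda\in\R}\mu([\lambda-r,\lambda+r]). \]

\subsection{Main results}

\begin{theorem}\label{thm:quad}
Conjecture \ref{conj} holds for every polynomial of degree at most two, in any number of variables.
\end{theorem}

In particular, it holds for $X_1X_2+X_2X_1$ and $i(X_1X_2-X_2X_1)$. The proof is in Section \ref{sec:quad}.

\begin{theorem}\label{thm:local}
For every $p$ there is a finite set $F\subset\R$ with the following property. If $\chi^*(X)>-\infty$, then $I(\mu|_K)<\infty$ for every compact set $K$ disjoint from $F$.
\end{theorem}

Theorem \ref{thm:local} is proved in Section \ref{sec:local}, where $F$ is defined by explicit matrix equations. It gives the full conclusion of the conjecture whenever $F$ misses the spectrum of $p(X)$. For example, $F$ is empty for $p=x_1+q(x_2,\dots,x_n)$.

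\begin{theorem}\label{thm:dini}
For every $p$, the following hold.
\begin{enumerate}
\item If $\chi^*(X)>-\infty$, then $\int_0^1\mathcal C(r)^2\,\frac{dr}r<\infty$. In particular, $\mathcal C(r)=o\big((\log\frac1r)^{-1/2}\big)$. The exponent $2$ cannot be lowered.
\item If $\int_0^1\sqrt{\Phi(t)/t}\,dt<\infty$, then $\chi^*(p(X))>-\infty$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:dini} follows from Proposition \ref{prop:pencils}. By its first part, $\mu$ has no atoms, so Theorem \ref{thm:local} exhibits $\mu$ as an increasing limit of measures of finite energy. Hence, when $\chi^*(X)>-\infty$, \emph{the distribution of every nonconstant self-adjoint polynomial in $X$ vanishes on all Borel sets of logarithmic capacity zero.}

The closest earlier result is due to Banna and Mai \cite{BM}, who proved that $\chi^*(p(X))>-\infty$ when $X$ itself has finite free Fisher information. That hypothesis makes $\Phi$ bounded. Theorem \ref{thm:dini}(2) allows $\Phi(t)$ to grow like $t^{-1}(\log\frac1t)^{-a}$ with $a>2$, while the conjecture allows $a>1$. Absence of atoms was proved for free atomless variables by Shlyakhtenko and Skoufranis \cite{SS}. It was extended to maximal free entropy dimension, and hence to finite $\chi^*$, in \cite{CS,MSW}. Charlesworth and Shlyakhtenko also obtained finite energy for free algebraic variables of finite entropy, and for small perturbations of linear polynomials when $\chi(X)$ is finite.

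Since $\chi\le\chi^*$ \cite{BCG}, our theorems apply when $\chi(X)>-\infty$. However, the two entropies differ \cite{OAI}, and a tuple with finite $\chi^*$ need not have any matrix approximations (see the introduction of \cite{J}). Our proofs use none.

We do not prove Conjecture \ref{conj} in full. For degree three and higher, we have not excluded that the energy diverges at a point of $F$.

\section{The Herglotz function of a polynomial along the semicircular flow}

\subsection{Realization by a linear pencil}

Write $\E=\mathrm{id}\otimes\tau:M_k(M)\to M_k(\C)$. Let $L(x)=A_0+\sum_{j=1}^nA_jx_j$ be a pencil with Hermitian $k\times k$ coefficients. If $\IM b>0$, $R=(L(X^t)-b)^{-1}$ and $G=\E[R]$, then
\begin{equation}\label{GAG}
\E[\xi_jR]=-GA_jG.
\end{equation}
For $\|b^{-1}\|$ small, this is \eqref{conjugate} applied to the Neumann series of $R$, and the general case follows by analytic continuation. By continuity and by taking adjoints, \eqref{GAG} also holds whenever $\IM b$ is semidefinite and $R$ exists.

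By the self-adjoint linearization theorem \cite{A,BMS}, there is such a pencil with
\begin{equation}\label{lin}
L=\begin{pmatrix}l&w^*\\ w&Q\end{pmatrix},\qquad p=l-w^*Q^{-1}w,
\end{equation}
where $l$ is $1\times1$ and $Q^{-1}$ is a matrix of polynomials. Let $e$ be the first basis vector of $\C^k$ and let $\Pi=ee^*$. For $0\le t\le1$, put
\[ T=p(X^t),\qquad u=\begin{pmatrix}1\\-Q^{-1}w\end{pmatrix}(X^t), \]
and let $\mu_t$ be the distribution of $T$. For $z\notin\R$, the Schur complement formula gives
\[ R(z):=(L(X^t)-z\Pi)^{-1}=u(T-z)^{-1}u^*+\big(0\oplus Q^{-1}(X^t)\big). \]
Set
\[ G(z)=\E[R(z)],\qquad g(z)=e^*G(z)e=\int\frac{d\mu_t(s)}{s-z}. \]
For $z=x+iy$ with $y>0$, set
\begin{equation}\label{H}
H=\IM G=y\,\E[R\Pi R^*]=y\,\E[R^*\Pi R]=y\,\E\big[u|T-z|^{-2}u^*\big]
\end{equation}
and $h=e^*He=\IM g>0$.

In Sections 2--4, $C$ denotes a constant independent of $t\in(0,1]$ and $y\in(0,\frac12]$. The operators $T$, $u$ and $R(\pm i)$ are bounded uniformly in $t$. Moreover, $\|H\|\le Ch$, and
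\begin{equation}\label{decay}
\|G(z)e\|+\|G(z)^*e\|\le \frac{C}{\operatorname{dist}(z,\sigma(T))}.
\end{equation}

\subsection{A weighted estimate from the Herglotz representation}

The next lemma is our main tool. It is related to the two-weight estimates for finite rank perturbations of Liaw and Treil \cite{LT}. We give a direct proof, which needs no invertibility of $G$ or $H$.

\begin{lemma}\label{lem:key}
Let $J\subset\R$ be compact and let $v\in\C^k$ be a unit vector. For $1\le j\le n$,
\[ \int_J\Big(\|H^{1/2}A_jGv\|^2+\|H^{1/2}A_jG^*v\|^2\Big)(x+iy)\,dx\le C(1+\Phi(t)). \]
If $v=e$, the same estimate holds with $J=\R$.
\end{lemma}

\begin{proof}
Define $V:\C^k\to\C^k\otimes L^2(M)$ by $Vv=v\otimes1$, so that $G=V^*RV$. Put
\[ \zeta=-v\otimes\xi_j,\qquad a(z)=A_jG(z)v,\qquad \psi(z)=R(z)\big(\zeta-Va(z)\big). \]
Equation \eqref{GAG} says that $V^*\psi(z)=0$. Since $\zeta=(L(X^t)-z\Pi)\psi+Va$, we obtain
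\[ \langle\psi,\zeta\rangle=\langle\psi,L(X^t)\psi\rangle-\bar z\,\|\Pi\psi\|^2. \]
Therefore the holomorphic function $f(z)=\langle\psi(z),\zeta\rangle+\langle R(z)\zeta,\zeta\rangle$ satisfies
\[ \IM f(z)=(\IM z)\big(\|\Pi\psi(z)\|^2+\|\Pi R(z)\zeta\|^2\big). \]
For $z=x+iy$, \eqref{H} now gives
\[ \|H^{1/2}a\|^2=y\|\Pi RVa\|^2=y\|\Pi R\zeta-\Pi\psi\|^2\le2\IM f(z). \]
The Herglotz representation of $f(\cdot+iy)$, evaluated at $i(1-y)$, yields
\[ \frac1\pi\int_\R\frac{(1-y)\IM f(x+iy)}{x^2+(1-y)^2}\,dx\le\IM f(i)\le C(1+\|\xi_j\|_2^2). \]
This bounds the first term. For the second, apply the same argument to $-f$ in the lower half plane, using $G(\bar z)=G(z)^*$ and $H(z)=y\,\E[R(\bar z)^*\Pi R(\bar z)]$. When $v=e$, the integrand is uniformly $O(x^{-4})$ at infinity, by \eqref{H} and \eqref{decay}.
\end{proof}

\subsection{A criterion for finite energy}

Fix $\omega\in C_c^\infty(\R)$ with $0\le\omega\le1$. Define
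\[ U(s)=\int\log\frac1{|s-s'+2iy|}\,\omega(s')\,d\mu_t(s'),\qquad \phi=(\omega U)'. \]
If $\partial_jp=\sum_r a_r\otimes b_r$, let $D_j=\sum_r b_r(X^t)\,\phi(T)\,a_r(X^t)$.

\begin{lemma}\label{lem:crit}
Suppose that $\chi^*(X)>-\infty$ and that $\|D_j\|_2^2\le C(1+\Phi(t))$ for all $j$, $t$ and $y$. Then $I(\omega\mu)<\infty$.
\end{lemma}

\begin{proof}
Let $I_y(t)=\int\omega U\,d\mu_t$. This is the integral of a smooth symmetric kernel against $\mu_t\otimes\mu_t$, and it is continuous on $[0,1]$. For $t>0$,
\[ I_y'(t)=2\,\tau\Big(\phi(T)\frac{dT}{dt}\Big)=\frac1{\sqrt t}\sum_j\tau(S_jD_j)=\sum_j\tau(\xi_jD_j). \]
The first equality is immediate for polynomial kernels and follows in general by $C^1$ approximation. The last holds because $D_j\in W^*(X^t)$. Thus $|I_y'|\le C(1+\Phi)$, and
\[ I_y(0)\le I(\omega\mu_1)+C\int_0^1(1+\Phi(t))\,dt. \]
The tuple $X^1$ has finite free Fisher information, so $I(\omega\mu_1)<\infty$ by the theorem of Banna and Mai quoted above. Finally, $I_y(0)$ increases to $I(\omega\mu)$ as $y\downarrow0$.
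\end{proof}

We will verify the hypothesis with the following inequality. If $f$ is holomorphic in the upper half plane and bounded on $\{\IM z\ge y\}$, and $\nu$ is a finite positive measure, then the Poisson formula and Jensen's inequality give
\begin{equation}\label{jensen}
\int|f(s+2iy)|^2d\nu(s)\le\frac1\pi\int_\R|f(x+iy)|^2\int\frac{y\,d\nu(s)}{(s-x)^2+y^2}\,dx.
\end{equation}

\section{The conjecture for quadratic polynomials}\label{sec:quad}

\begin{proof}[Proof of Theorem \ref{thm:quad}]
Diagonalizing the Hermitian coefficient matrix of the quadratic part of $p$ gives \eqref{lin} with $Q$ constant. (If $p$ has degree one, take $k=1$.) Fix $j\ge1$ and write $A=A_j$ and $D=D_j$. Since $Q$ is constant,
\[ A=e\alpha^*+\alpha e^* \]
for some $\alpha\in\C^k$. Take $\omega=1$ on a neighborhood of the supports of all the $\mu_t$. On the spectrum of $T$ we then have $\phi(s)=\RE g(s+2iy)$. Differentiating \eqref{lin} gives $\partial_jp(X^t)=1\otimes q+q^*\otimes1$ with $q=\alpha^*u$, so
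\[ D=q\,\phi(T)+\phi(T)\,q^*. \]
By Lemma \ref{lem:crit}, it suffices to prove that $\|D\|_2^2\le C(1+\Phi(t))$.

\medskip\noindent\textbf{Reduction to a weighted integral.}
Let $E_T$ be the conditional expectation onto $W^*(T)$ and let $\tilde q=q-i\IM E_T(q)$. Replacing $q$ by $\tilde q$ does not change $D$. Write $E_T(\tilde q^*\tilde q)=m(T)$. Then
\[ \|D\|_2^2\le4\int|g(s+2iy)|^2m(s)\,d\mu_t(s). \]
Since $E_T(\tilde q)$ is self-adjoint, for every real $\theta$ we have
\[ E_T\big((q+i\theta)^*(q+i\theta)\big)=m(T)+(\theta+\IM E_T(q))^2\ge m(T). \]
Put $\beta=\alpha-i\theta e$, so that $\beta^*u=q+i\theta$ and $A=e\beta^*+\beta e^*$. By \eqref{H},
\[ \int\frac{y\,m(s)\,d\mu_t(s)}{(s-x)^2+y^2}\le\beta^*H(x+iy)\beta. \]
For each $x$, choose $\theta$ so that $e^*H\beta$ is real. Then $\beta=ce+\beta_0$, where $c$ is real and $e^*H\beta_0=0$. With $N=\beta_0^*H\beta_0$, we have $\beta^*H\beta=c^2h+N$. Now \eqref{jensen} gives
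\begin{equation}\label{goal}
\|D\|_2^2\le\frac4\pi\int_\R|g|^2(c^2h+N)\,dx.
\end{equation}
Here and below, all functions are evaluated at $x+iy$.

\medskip\noindent\textbf{Estimation of the integral.}
Because $e^*H\beta_0=0$,
\begin{align*}
\|H^{1/2}AGe\|^2&=h\,|\beta^*Ge+cg|^2+N|g|^2,\\
\|H^{1/2}AG^*e\|^2&=h\,|e^*G\beta+cg|^2+N|g|^2.
\end{align*}
The average of $\beta^*Ge$ and $e^*G\beta$ is the holomorphic function $\gamma=\frac12\Tr(AG)$. Lemma \ref{lem:key} therefore gives
\begin{equation}\label{have}
\int_\R\big(h|\gamma+cg|^2+N|g|^2\big)\,dx\le C(1+\Phi(t)).
\end{equation}
We have $\IM g=h$ and $\IM\gamma=\frac12\Tr(AH)=ch$. Expanding into real and imaginary parts,
\[ h|\gamma+cg|^2=\IM(\gamma^2g)+c^2h\big((\RE g)^2+5h^2\big)\ge\IM(\gamma^2g)+c^2h|g|^2. \]
By \eqref{decay}, $\gamma^2g=O(|z|^{-3})$, so $\int_\R\gamma^2g\,dx=0$ by Cauchy's theorem. Hence the integral in \eqref{goal} is at most the integral in \eqref{have}.
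\end{proof}

\section{Finite energy away from the exceptional values of a polynomial}\label{sec:local}

\subsection{The exceptional values}

Fix a pencil \eqref{lin} for $p$. Write $A_0(\lambda)=A_0-\lambda\Pi$, and $A_j(\lambda)=A_j$ for $j\ge1$.

\begin{definition}\label{def:F}
A real number $\lambda$ is \textbf{exceptional} if there are an orthogonal projection $P$ and Hermitian matrices $\Theta_0,\dots,\Theta_n$ in $M_k(\C)$ such that
\begin{enumerate}
\item $\Theta_j=P\Theta_jP$ and $PA_j(\lambda)P=0$ for $0\le j\le n$,
\item $\sum_{j=0}^nA_j(\lambda)\Theta_j=0$, and
\item $\Tr(\Pi\Theta_0)=1$.
\end{enumerate}
We denote the set of exceptional values by $F$.
\end{definition}

Relations of the form $PA_jP=0$ also arise in the study of kernels of pencils by Mai, Speicher and Yin \cite{MSY}. If $p=x_1+q(x_2,\dots,x_n)$, we may take $A_1=\Pi$. Conditions (1) and (3) are then incompatible, so $F$ is empty.

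\begin{proposition}
The set $F$ is finite.
\end{proposition}

\begin{proof}
The tuples $(\lambda,P,\Theta_0,\dots,\Theta_n)$ in Definition \ref{def:F} form a real algebraic set, so $F$ is semialgebraic. If $F$ is infinite, it contains an interval. A semialgebraic surjection has a semialgebraic section, and a semialgebraic function of one variable is piecewise $C^1$ \cite{vdD}. So on a smaller interval we may choose $P$ and the $\Theta_j$ as $C^1$ functions of $\lambda$.

Differentiating the trace of (2) and using (3), we get
\[ 1=\sum_{j=0}^n\Tr\big(A_j(\lambda)\Theta_j'\big). \]
On the other hand, (1) gives $\Theta_j'=P'\Theta_j+P\Theta_j'P+\Theta_jP'$. The middle terms contribute nothing, by (1). The remaining terms contribute
\[ \Tr\Big(P'\sum_j\Theta_jA_j(\lambda)\Big)+\Tr\Big(\sum_jA_j(\lambda)\Theta_jP'\Big), \]
which vanishes by (2) and its adjoint. This is a contradiction.
\end{proof}

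\begin{lemma}\label{lem:nondeg}
Let $J$ be a compact set disjoint from $F$. At every point $x+iy$ with $x\in J$,
\[ h^3\le C\Big(1+\sum_{j=1}^n\|H^{1/2}A_jH\|^2\Big). \]
\end{lemma}

\begin{proof}
Otherwise there is a sequence of triples $(t,x,y)$ along which $h\to\infty$ and $\Theta_0^{1/2}A_j\Theta_0\to0$ for $j\ge1$, where $\Theta_0=H/h$. The matrices $\Theta_0$ are bounded, and $y\to0$ because $h\le1/y$. For $j\ge1$ put
\[ \Theta_j=\frac yh\,\E[X_j^tR\Pi R^*]. \]
If $v\in\C^k$ and $r=v^*Re\in M$, then $v^*\Theta_jv=\frac yh\tau(r^*X_j^tr)$ and $v^*\Theta_0v=\frac yh\tau(r^*r)$. So $\Theta_j$ is Hermitian and $-C\Theta_0\le\Theta_j\le C\Theta_0$. Applying $\frac yh\E$ to the identity $(L(X^t)-z\Pi)R\Pi R^*=\Pi R^*$ gives
\[ (A_0-z\Pi)\Theta_0+\sum_{j\ge1}A_j\Theta_j=\frac yh\,\Pi G^*. \]
The right side is $O(1/h)$ by \eqref{decay}.

Pass to a subsequence along which $x\to\lambda\in J$ and all the $\Theta_j$ converge, and keep the same names for the limits. They satisfy (2) and (3). Let $P$ be the support projection of $\Theta_0$. The order bounds give $\Theta_j=P\Theta_jP$, and the choice of the sequence gives $PA_jP=0$ for $j\ge1$. Multiplying (2) on the left by $P$ now gives $PA_0(\lambda)\Theta_0=0$, so $PA_0(\lambda)P=0$. Thus $\lambda\in F$, a contradiction.
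\end{proof}

\subsection{The localized energy}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Choose $\omega$ equal to $1$ on $K$ and supported in the interior of a compact set $J$ disjoint from $F$. Since $H=(G-G^*)/2i$, Lemmas \ref{lem:key} and \ref{lem:nondeg} give
\[ \int_Jh(x+iy)^3\,dx\le C(1+\Phi(t)). \]
Put
\[ g_\omega(z)=\int\frac{\omega(s)\,d\mu_t(s)}{s-z},\qquad \rho(x)=\IM g_\omega(x+iy). \]
We have $0\le\rho\le h$ on $J$ and $0\le\rho\le C/(1+x^2)$ off $J$. Hence $\|\rho\|_3^3\le C(1+\Phi(t))$.

We estimate the two terms of $\phi=\omega U'+\omega'U$ in $L^2(\mu_t)$. Taking imaginary parts in $\int_\R g_\omega(x+iy)^3dx=0$ gives $\int_\R|g_\omega(x+iy)|^2\rho(x)\,dx=\frac43\|\rho\|_3^3$. Since $U'(s)=\RE g_\omega(s+2iy)$, inequality \eqref{jensen} with $\nu=\omega\mu_t$ yields
\[ \int|\omega U'|^2d\mu_t\le\frac4{3\pi}\|\rho\|_3^3. \]
Next, $U\ge-C$ on the support of $\omega$. The Poisson formula and H\"older's inequality give
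\[ U(s)=\frac1\pi\int_\R\log\frac1{|s-x+iy|}\,\rho(x)\,dx\le\frac1\pi\int_{s-1}^{s+1}\log\frac1{|s-x|}\,\rho(x)\,dx\le C\|\rho\|_3. \]
Consequently $\|D_j\|_2^2\le C\int\phi^2\,d\mu_t\le C(1+\Phi(t))$. By Lemma \ref{lem:crit}, $I(\omega\mu)<\infty$, and so $I(\mu|_K)<\infty$.
\end{proof}

\section{Concentration of the distribution at an arbitrary point}

\subsection{A Fisher information bound from subordination}

Let $L$ now be any Hermitian pencil of size $N$. Define
\[ \eta(b)=\sum_{j=1}^nA_jbA_j,\qquad G_t(b)=\E\big[(L(X^t)-b)^{-1}\big]\quad(\IM b>0). \]
The element $L(X^t)-L(X)$ is an $M_N(\C)$-valued semicircular with covariance $t\eta$, free from $L(X)$ over $M_N(\C)$. Operator-valued subordination \cite{BMS} states that $W=G_t(b)$ solves
\begin{equation}\label{sub}
W=G_0(b+t\eta(W)),\qquad \IM W>0.
\end{equation}
The solution is unique, by the argument of \cite{HRS}. Indeed, every solution lies in the domain $\{W:\IM W>0,\ \|W\|<2\|(\IM b)^{-1}\|\}$. The right side of \eqref{sub} maps this domain strictly inside itself, so the Earle--Hamilton theorem applies.

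\begin{lemma}\label{lem:scale}
Let $B>0$ and $H=\IM G_0(iB)$. If $B\ge2t\eta(H)$, then
\[ t\Tr(\eta(H)H)\le N\sqrt{t\Phi(t)}. \]
\end{lemma}

\begin{proof}
Put $G=G_0(iB)$, $b=iB-t\eta(G)$ and $\beta=\IM b$. Then $\beta\ge B/2\ge t\eta(H)$. Since $G$ solves \eqref{sub}, we have $G=\E[R]$ and $H=\E[R\beta R^*]$, where $R=(L(X^t)-b)^{-1}$. By \eqref{GAG} and the Cauchy--Schwarz inequality,
\[ (GA_jG)\,\beta\,(GA_jG)^*\le\|\xi_j\|_2^2\,H. \]
Writing $G=H^{1/2}(Y+i)H^{1/2}$ with $Y$ Hermitian shows that $G^{-1}H(G^*)^{-1}\le H^{-1}$. Thus $A_jG\beta G^*A_j\le\|\xi_j\|_2^2H^{-1}$. Taking the trace against $H$ and summing over $j$ gives $\Tr(\eta(H)G\beta G^*)\le N\Phi(t)$. Hence
\[ \big(\Tr(\eta(H)H)\big)^2\le|\Tr(\eta(H)G)|^2\le\Tr(\eta(H)G\beta G^*)\Tr(\eta(H)\beta^{-1})\le\frac{N^2\Phi(t)}t. \qedhere\]
\end{proof}

\subsection{Small singular values of full pencils}

A $k\times k$ pencil $\ell=a_0+\sum_ja_jx_j$, not necessarily Hermitian, is \textbf{full} if it is invertible over the free skew field. We use two facts from \cite[Section 2]{MSY}.
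\begin{enumerate}
\item[(a)] A pencil fails to be full exactly when all of $a_0,\dots,a_n$ map some subspace into a common subspace of smaller dimension. In particular, fullness is an open condition.
\item[(b)] Any $k-1$ columns of a full pencil contain a full $(k-1)\times(k-1)$ submatrix.
\end{enumerate}
Set
\[ n(\ell,r)=(\Tr\otimes\tau)\big(1_{[0,r]}(|\ell(X)|)\big),\qquad n(\mathcal L,r)=\sup_{\ell\in\mathcal L}n(\ell,r). \]
Note that $n(\ell^*,r)=n(\ell,r)$. The induction on size below is a quantitative form of the one used in \cite{MSY} to exclude kernels.

\begin{proposition}\label{prop:pencils}
Let $\mathcal L$ be a compact set of full $k\times k$ pencils, and let $s\in\{1,2\}$. If $\int_0^1(t\Phi(t))^{s/2}\frac{dt}t<\infty$, then $\int_0^1n(\mathcal L,r)^s\frac{dr}r<\infty$.
\end{proposition}

\begin{proof}
We induct on $k$, with the convention that $n(\mathcal L,r)=0$ when $k=0$. We may assume that $\mathcal L$ is closed under adjoints.

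Given $\ell\in\mathcal L$ and an isometry $\iota:\C^{k-1}\to\C^k$, fact (b) provides an isometry $\kappa:\C^{k-1}\to\C^k$ for which $\kappa^*\ell\iota$ is full. By (a), the same $\kappa$ works on a closed neighborhood of $(\ell,\iota)$. Finitely many such neighborhoods cover all pairs. So there is a compact set $\mathcal L_0$ of full pencils of size $k-1$ in which $\kappa^*\ell\iota$ can always be chosen. It suffices to prove that for small $t$,
\begin{equation}\label{rec}
n(\mathcal L,t^{3/4})\le2\,n(\mathcal L_0,t^{1/16})+Ct^{1/8}+4k\sqrt{t\Phi(t)},
\end{equation}
where $C$ is independent of $t$. We then raise \eqref{rec} to the power $s$ and integrate against $dt/t$.

A constant full pencil is an invertible matrix. By compactness, there is $\delta>0$ such that $|\ell(X)|\ge\delta$ for all $\ell\in\mathcal L$ with $\sum_{j\ge1}\Tr(a_j^*a_j)<\delta$. We may therefore fix $\ell\in\mathcal L$ with $\sum_{j\ge1}\Tr(a_j^*a_j)\ge\delta$. We abbreviate $\ell(X)$ to $\ell$.

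\medskip\noindent\textbf{Choice of a scale.}
Let $L=\left(\begin{smallmatrix}0&\ell^*\\ \ell&0\end{smallmatrix}\right)$ and $\varepsilon=t^{3/4}$. For $B=B_1\oplus B_2>0$, block inversion gives $\IM G_0(iB)=H_1\oplus H_2=:H$, where
\[ H_1=\E\big[(B_1+\ell^*B_2^{-1}\ell)^{-1}\big],\qquad H_2=\E\big[(B_2+\ell B_1^{-1}\ell^*)^{-1}\big]. \]
In particular, $H\le B^{-1}$. So the map $B\mapsto\varepsilon+2t\eta(H)$ preserves the compact convex set of block diagonal matrices with $\varepsilon\le B\le\varepsilon+2t\eta(1)/\varepsilon$. By Brouwer's theorem it has a fixed point, which we now call $B$. Then $B\le Ct^{1/4}$, and
\begin{equation}\label{split}
k\ge\Tr(B_1H_1)=\varepsilon\Tr H_1+t\Tr(\eta(H)H).
\end{equation}
On the other hand,
\[ \Tr(\eta(H)H)=2\sum_{j\ge1}\Tr(a_j^*H_2a_jH_1)\ge2\delta\,\lambda_{\min}(H_1)\,\lambda_{\min}(H_2). \]
After replacing $\ell$ by $\ell^*$ and exchanging the blocks if necessary, there is thus a unit vector $v$ with $v^*H_1v\le Ct^{-1/2}$.

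Put $\tilde\ell=B_2^{-1/2}\ell B_1^{-1/2}$. Its generalized singular numbers are at most $\varepsilon^{-1}$ times those of $\ell$. Hence
\[ \Tr(B_1H_1)=(\Tr\otimes\tau)\big((1+\tilde\ell^*\tilde\ell)^{-1}\big)\ge\tfrac12n(\ell,\varepsilon). \]
Together with \eqref{split} and Lemma \ref{lem:scale}, this gives
\begin{equation}\label{half}
n(\ell,\varepsilon)\le2\varepsilon\Tr H_1+4k\sqrt{t\Phi(t)}.
\end{equation}

\medskip\noindent\textbf{Passage to a smaller pencil.}
Let $W=\varepsilon(B_1+\ell^*B_2^{-1}\ell)^{-1}$. Then
\[ 0\le W\le1,\qquad \ell W\ell^*\le\varepsilon B_2\le Ct,\qquad \tau(v^*Wv)\le Ct^{1/4}. \]
Let $\iota$ be an isometry onto $v^\perp$, choose $\ell_0=\kappa^*\ell\iota\in\mathcal L_0$, and put $W_0=\iota^*W\iota$. Since $\iota\iota^*=1-vv^*$, in the $2$-norm of $\Tr\otimes\tau$ we have
\[ \|\ell_0\iota^*W^{1/2}\|_2\le\|\ell W^{1/2}\|_2+\|\ell\|\,\|v^*W^{1/2}\|_2\le Ct^{1/8}. \]
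That is, $(\Tr\otimes\tau)(\ell_0^*\ell_0W_0)\le Ct^{1/4}$. Now use $0\le W_0\le1$ and $1\le1_{[0,r]}(|\ell_0|)+r^{-2}\ell_0^*\ell_0$ with $r=t^{1/16}$. We obtain
\[ \varepsilon\Tr H_1=(\Tr\otimes\tau)(W_0)+\tau(v^*Wv)\le n(\ell_0,t^{1/16})+Ct^{1/8}. \]
Substituting this in \eqref{half} proves \eqref{rec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dini}]
Return to the pencil \eqref{lin} and take $t=0$, so that $T=p(X)$. Let $\mathcal L=\{L-\lambda\Pi:\lambda\in\R,\ |\lambda|\le\|T\|\}$. These pencils are full, because their Schur complements $p-\lambda$ are nonzero.

If $\zeta\in1_{[\lambda-r,\lambda+r]}(T)L^2(M)$, then
\[ \|(L(X)-\lambda\Pi)u\zeta\|=\|(T-\lambda)\zeta\|\le r\|u\zeta\|. \]
The vectors $u\zeta$ form a closed right $M$-module of dimension $\mu([\lambda-r,\lambda+r])$. It follows that $\mathcal C(r)\le n(\mathcal L,r)$.

Proposition \ref{prop:pencils} with $s=2$ gives the integral bound in (1). Since $\mathcal C$ is nondecreasing,
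\[ \tfrac12\,\mathcal C(r)^2\log\tfrac1r\le\int_r^{\sqrt r}\mathcal C(r')^2\,\frac{dr'}{r'}\longrightarrow0\qquad(r\to0). \]
Proposition \ref{prop:pencils} with $s=1$ gives (2), because
\[ I(\mu)\le\int_0^1(\mu\otimes\mu)\{|x-x'|<r\}\,\frac{dr}r\le\int_0^1\mathcal C(r)\,\frac{dr}r. \]

For sharpness, let $0<s<2$. Take one variable, $p=x_1$, and the distribution with $\mu([0,r])=(\log\frac1r)^{-1/s}$ for $0<r\le\exp(-1)$. Treating separately the regions $\min(x,x')\le2r$ and $\min(x,x')>2r$ gives
\[ (\mu\otimes\mu)\{|x-x'|<r\}=O\big((\log\tfrac1r)^{-2/s}\big). \]
So $I(\mu)<\infty$ and $\chi^*(X)>-\infty$, whereas $\int_0^1\mathcal C(r)^s\frac{dr}r=\infty$.
\end{proof}

\end{document}
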